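\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\dual}{\langle}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dg}{\frac{\delta}{\gamma}}
\newcommand{\bn}{\boldsymbol{n}}
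\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1.}}

\title{A short proof of existence and convergence for a relaxed\\
Cahn--Hilliard tumour growth model with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Cavaterra, Fornoni, Grasselli and Perthame proved that a relaxed Cahn--Hilliard model of tumour growth, with degenerate mobility, single-well potential and chemotaxis, has weak solutions, and that these approach a weak solution of the unrelaxed model as the relaxation parameter vanishes. We give a short proof of both results under weaker hypotheses. Existence follows from one Galerkin scheme, written in the entropy variable, and one a priori estimate. The singular potential is never regularised. The bounds needed for the relaxation limit are derived from the weak formulation itself, so they hold for every weak solution.
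\end{abstract}

\section{Introduction}

Phase-field models describe a tumour through the volume fraction $\phi\in[0,1]$ of cancer cells, which evolves by a Cahn--Hilliard equation. The model of Hawkins-Daarud, van der Zee and Oden \cite{HZO} couples $\phi$ to a nutrient $\sigma$. In a cylinder $Q_T=\Omega\times(0,T)$, with no-flux boundary conditions, it reads
\begin{equation}\label{eq:original}
\begin{aligned}
&\partial_t\phi-\Div(b(\phi)\nabla\widetilde\mu)=P(\phi)\big(\sigma+\chi(1-\phi)-\widetilde\mu\big),\\
&\widetilde\mu=-\gamma\Delta\phi+\Psi'(\phi)-\chi\sigma,\\
&\partial_t\sigma-\Delta(\sigma-\chi\phi)=-P(\phi)\big(\sigma+\chi(1-\phi)-\widetilde\mu\big).
\end{aligned}
\end{equation}
Here $\gamma>0$ sets the interface width, $\chi\ge0$ measures chemotaxis and $P$ is a proliferation rate. For solid tumours one uses a mobility $b$ that vanishes at both pure phases and a single-well potential $\Psi$ that blows up at saturation (see \cite{AACGV}). The usual example, with $s^*\in(0,1)$, is
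\[
b(s)=s(1-s)^2,\qquad
\Psi(s)=-(1-s^*)\Big(\log(1-s)+\frac{s^2}{2}+s\Big)-\frac{s^3}{3}.
\]

Perthame and Poulain \cite{PP} approximated the degenerate Cahn--Hilliard equation by a pair of second-order equations, and Cavaterra, Fornoni, Grasselli and Perthame \cite{CFGP} carried this relaxation over to \eqref{eq:original}. Split $\Psi=\Psi_++\Psi_-$ into a convex singular part and a regular part, let $\delta>0$, and put
\[
u=\phi-\dg\mu,\qquad R=P(\phi)\big(\sigma+\chi(1-u)-\mu-\Psi_+'(\phi)\big).
\]
The relaxed problem is
\begin{equation}\label{eq:relaxed}
\begin{aligned}
&\partial_t\phi-\Div\big(b(\phi)\nabla(\mu+\Psi_+'(\phi))\big)=R &&\text{in }Q_T,\\
&-\delta\Delta\mu+\mu=-\gamma\Delta\phi+\Psi_-'(u)-\chi\sigma &&\text{in }Q_T,\\
&\partial_t\sigma-\Delta(\sigma-\chi u)=-R &&\text{in }Q_T,\\
&\partial_{\bn}u=b(\phi)\partial_{\bn}(\mu+\Psi_+'(\phi))=\partial_{\bn}\sigma=0
 &&\text{on }\partial\Omega\times(0,T),\\
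&\phi(0)=\phi_0,\quad\sigma(0)=\sigma_0 &&\text{in }\Omega.
\end{aligned}
\end{equation}
The two main theorems of \cite{CFGP} state that \eqref{eq:relaxed} has a weak solution and that, along a sequence $\delta\to0$, weak solutions converge to a weak solution of \eqref{eq:original}.

The proof in \cite{CFGP}, like those in \cite{PP,EPP}, follows the scheme of Elliott and Garcke \cite{EG}. It regularises $b$, $\Psi_+$ and $P$ and solves the regularised problem by a Galerkin method. This takes an energy estimate and further estimates on $\nabla\phi$, on the mean of $\phi$, on $\Delta u$ and on three time derivatives. An entropy estimate and a second limit then remove the regularisation. Finally, a singular perturbation lemma controls the initial energy as $\delta\to0$.

We reverse the roles of energy and entropy, which removes most of these steps. There are three points.
\begin{enumerate}[label=(\roman*)]
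\item The estimate for the entropy $\int_\Omega(\eta(\phi)+\frac12\sigma^2)$, where $\eta''=1/b$, closes by itself, uniformly in $\delta$. It reduces to a single inequality in which time does not appear (Lemma~\ref{lem:coercive}).
\item If the Galerkin method is applied to $\eta'(\phi)$ instead of $\phi$, this estimate is available at the discrete level. Existence then takes one limit and no energy estimate. The singular potential enters only through the bounded functions $b\Psi_+''$ and $P\Psi_+'$, so it needs no regularisation.
\item For the limit $\delta\to0$ it is enough to use the energy without $\Psi_+$. The error this produces is controlled by the entropy dissipation. This energy is a minimum over $u$, so its initial value is bounded by comparison with $u=\phi_0$.
\end{enumerate}

Several ingredients come from earlier work. The entropy, and its use to confine $\phi$, go back to Bernis and Friedman \cite{BF} and to \cite{EG}. The entropy and energy identities of the relaxed equation are due to \cite{PP}, and to \cite{CFGP} in the presence of a nutrient. Elbar, Perthame and Poulain \cite{EPP} took $u$ as an unknown to rewrite a relaxed equation as a Keller--Segel system. Frigeri, Lam and Rocca \cite{FLR} balanced $P$ against $b$ in a nonlocal version of \eqref{eq:original}. Discretisation in the entropy variable is borrowed from the theory of cross-diffusion systems, see J\"ungel \cite{J}, Egger \cite{E} and Braukhoff, Perugia and Stocker \cite{BPS}. For a different relaxation, Conti et al.\ \cite{CGGGR} recently went the opposite way and dispensed with the entropy. Their argument uses that $b\Psi_+''$ is a positive constant, whereas here it vanishes at $0$.

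One qualification is needed. The definition of weak solution of \eqref{eq:original} printed in \cite{CFGP} lists $\phi\in C^0([0,T];H^1(\Omega))$. The estimates there give this continuity for the weak topology of $H^1(\Omega)$, and so do ours. We do not prove it for the norm topology. We also correct two misprints in the identity for the flux. Remark~\ref{rem:definition} gives the details.

Section~\ref{sec:results} states the hypotheses and the two theorems. Section~\ref{sec:approx} proves the key inequality and constructs the approximations. The theorems are proved in Sections~\ref{sec:existence} and~\ref{sec:limit}, and the Appendix recalls a chain rule.

\section{Main results}\label{sec:results}

We write
\[
H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad
W=\{v\in H^2(\Omega):\partial_{\bn}v=0\text{ on }\partial\Omega\},
\]
\[
\cX=H^1(0,T;V^*)\cap L^2(0,T;V).
\]
The norm and scalar product of $H$, also for vector fields, are $\norm{\cdot}$ and $(\cdot,\cdot)$. The pairing of $V^*$ with $V$ is $\dual{\cdot,\cdot}$. Let $w_1,w_2,\dots\in W$ be an $H$-orthonormal basis of eigenfunctions of $I-\Delta$, with eigenvalues $\lambda_j\uparrow\infty$. Let $\Pi_n$ be the $H$-orthogonal projection onto $W_n=\operatorname{span}\{w_1,\dots,w_n\}$. For $v\in V$,
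\begin{equation}\label{eq:proj}
\norm{\Pi_nv}_V\le\norm{v}_V,\qquad
\norm{v-\Pi_nv}\le\lambda_n^{-1/2}\norm{v}_V,\qquad
\Pi_nv\to v\ \text{ in }V.
\end{equation}
We use the following classical facts, valid on a bounded $C^2$ domain.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:elliptic} If $y\in V$, $h\in H$ and $(\nabla y,\nabla v)=(h,v)$ for all $v\in V$, then $y\in W$, $-\Delta y=h$ and $\norm{y}_W\le C(\norm{y}+\norm{h})$ \cite[Theorem~9.26]{B}.
\item\label{F:compact} $\cX$ embeds continuously in $C^0([0,T];H)$, and compactly in $L^2(Q_T)$ (for the latter see \cite[Section~8, Corollary~4]{S}).
\item\label{F:monotone} A Lipschitz continuous, strongly monotone map from a real Hilbert space to its dual is bijective and has a Lipschitz inverse \cite[Theorem~25.B]{Z}.
\item\label{F:product} On $\Omega$ or on $Q_T$, let $y_k\to y$ a.e., and let $g$ be bounded and continuous. If $h_k\to h$ strongly (weakly) in $L^2$, then $g(y_k)h_k\to g(y)h$ strongly (weakly) in $L^2$. This holds because, by dominated convergence, $g(y_k)\zeta\to g(y)\zeta$ in $L^2$ for each fixed $\zeta\in L^2$.
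\end{enumerate}

Our hypotheses are as follows.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=A\arabic*]
\item\label{A:domain} $\Omega\subset\R^d$, $d=2,3$, is a bounded $C^2$ domain with outer normal $\bn$, and $T>0$, $\gamma>0$, $\chi\ge0$.
\item\label{A:psi} $\Psi=\Psi_++\Psi_-$ on $[0,1)$, where $\Psi_+\in C^2([0,1))$ is convex, $\Psi_-\in C^2(\R)$ and $L:=\norm{\Psi_-''}_\infty<\infty$.
\item\label{A:delta} $0<\delta<\delta_0:=\min\{\gamma^2/L^2,1/2\}$.
\item\label{A:b} $b\in C^0([0,1])$ is positive in $(0,1)$ and $b(0)=b(1)=0$. For some $\eps_0\in(0,1/2)$ it is non-decreasing on $[0,\eps_0]$ and non-increasing on $[1-\eps_0,1]$. The function $a:=b\Psi_+''$ extends continuously to $[0,1]$.
\item\label{A:P} $P\in C^0([0,1])$ and $0\le P\le c_Pb$ for some $c_P>0$. The function $q:=P\Psi_+'$ extends continuously to $[0,1]$.
\item\label{A:data} $\phi_0,\sigma_0\in H$, $0\le\phi_0\le1$ and $\eta(\phi_0)\in L^1(\Omega)$. Here $\eta''=1/b$ in $(0,1)$, $\eta(1/2)=\eta'(1/2)=0$, and $\eta(0),\eta(1)\in(0,\infty]$ are defined as limits.
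\end{enumerate}

\begin{remark}
The hypotheses of \cite{CFGP} imply ours. We have dropped, among other things, the coercivity of $\Psi_-$, its relation to $\chi$, and the monotonicity of $\Psi_+''$ near the endpoints. Also, \cite{CFGP} requires $\sqrt P\le Cb$ near $0$ and $1$. This gives $P\le c_Pb$ on $[0,1]$, but it excludes the natural choice of $P$ proportional to $b$, which \ref{A:P} allows.
\end{remark}

We extend $b,a,P,q$ to $\R$ by their values at $0$ and $1$. All four are then bounded and continuous, $a\ge0$, and $b=P=0$ outside $(0,1)$. To a triple $(\phi,\mu,\sigma)$ we associate
\begin{equation}\label{eq:uJR}
\begin{gathered}
u=\phi-\dg\mu,\qquad \bJ=b(\phi)\nabla\mu+a(\phi)\nabla\phi,\\
R=P(\phi)\big(\sigma+\chi(1-u)-\mu\big)-q(\phi),
\end{gathered}
\end{equation}
and these quantities inherit any index carried by the triple. Positive constants $c,C$ depend only on the data in the hypotheses. They never depend on $\delta$, nor on the parameters $\eps$ and $n$ below. We write $C_\delta$ when dependence on $\delta$ is allowed.

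The first result contains \cite[Theorem~2.3]{CFGP}.

\begin{theorem}\label{thm:existence}
Under \ref{A:domain}--\ref{A:data}, problem \eqref{eq:relaxed} has a weak solution. That is, there is a triple $(\phi,\mu,\sigma)$ with
\begin{gather*}
\phi,\sigma\in\cX,\qquad \mu\in L^2(0,T;V),\qquad 0\le\phi\le1\ \text{ a.e.\ in }Q_T,\\
u\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W),
\end{gather*}
such that $\phi(0)=\phi_0$, $\sigma(0)=\sigma_0$ and, a.e.\ in $(0,T)$ and for all $v\in V$,
\begin{align}
\dual{\partial_t\phi,v}+(\bJ,\nabla v)&=(R,v),\label{eq:wphi}\\
\delta(\nabla\mu,\nabla v)+(\mu,v)&=\gamma(\nabla\phi,\nabla v)+(\Psi_-'(u)-\chi\sigma,v),\label{eq:wmu}\\
\dual{\partial_t\sigma,v}+(\nabla(\sigma-\chi u),\nabla v)&=-(R,v).\label{eq:wsigma}
\end{align}
\end{theorem}

For the limit $\delta\to0$ we add, as in \cite{CFGP}, the hypothesis
\begin{enumerate}[label=\textbf{A\arabic*.},ref=A\arabic*,start=7]
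\item\label{A:extra} $b\in C^1([0,1])$ and $\phi_0\in V$.
\end{enumerate}
The limit problem is understood in the sense of Elliott and Garcke. In the definition, $b\Psi''$ and $P\Psi'$ denote the continuous functions $a+b\Psi_-''$ and $q+P\Psi_-'$.

\begin{definition}\label{def:limit}
A weak solution of \eqref{eq:original} is a triple $(\phi,\bJ,\sigma)$ with
\[
\phi\in\cX\cap L^\infty(0,T;V)\cap L^2(0,T;W),\quad 0\le\phi\le1,\quad
\bJ\in L^2(Q_T;\R^d),\quad\sigma\in\cX,
\]
such that $\phi(0)=\phi_0$, $\sigma(0)=\sigma_0$ and the following holds. Set
\[
R_0=P(\phi)\big(\sigma+\chi(1-\phi)+\gamma\Delta\phi+\chi\sigma\big)-(P\Psi')(\phi).
\]
For every $v\in V$ and every $\bxi\in H^1(\Omega;\R^d)\cap L^\infty(\Omega;\R^d)$ with $\bxi\cdot\bn=0$ on $\partial\Omega$, a.e.\ in $(0,T)$,
\begin{align}
&\dual{\partial_t\phi,v}+(\bJ,\nabla v)=(R_0,v),\label{eq:lphi}\\
&(\bJ,\bxi)=\gamma\big(\Delta\phi,\,b'(\phi)\nabla\phi\cdot\bxi+b(\phi)\Div\bxi\big)
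 +\big((b\Psi'')(\phi)\nabla\phi-\chi b(\phi)\nabla\sigma,\,\bxi\big),\label{eq:lJ}\\
&\dual{\partial_t\sigma,v}+(\nabla(\sigma-\chi\phi),\nabla v)=-(R_0,v).\label{eq:lsigma}
\end{align}
\end{definition}

The second result corresponds to \cite[Theorem~2.8]{CFGP}.

\begin{theorem}\label{thm:limit}
Assume \ref{A:domain}--\ref{A:extra}. For each $\delta\in(0,\delta_0)$ let $(\phi_\delta,\mu_\delta,\sigma_\delta)$ be any weak solution of \eqref{eq:relaxed} in the sense of Theorem~\ref{thm:existence}. Then every sequence $\delta\to0$ has a subsequence along which
\begin{align*}
&\phi_\delta\rightharpoonup\phi,\quad\sigma_\delta\rightharpoonup\sigma &&\text{weakly in }\cX,\\
&u_\delta\rightharpoonup\phi &&\text{weakly in }L^2(0,T;H^2(\Omega)),\\
&\phi_\delta\to\phi,\quad u_\delta\to\phi &&\text{strongly in }L^2(0,T;V),\\
&\bJ_\delta\rightharpoonup\bJ,\quad
 \mu_\delta\rightharpoonup-\gamma\Delta\phi+\Psi_-'(\phi)-\chi\sigma &&\text{weakly in }L^2(Q_T),
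\end{align*}
where $(\phi,\bJ,\sigma)$ is a weak solution of \eqref{eq:original}.
\end{theorem}

\begin{remark}\label{rem:definition}
Definition~\ref{def:limit} departs from the printed form of \cite[Definition~2.7]{CFGP} in two places.

(a) There the terms of \eqref{eq:lJ} containing $\gamma$ have the opposite sign, and the condition $\bxi\cdot\bn=0$ is omitted. These are misprints. The identity comes from integrating $-\gamma(b(\phi)\nabla\Delta\phi,\bxi)$ by parts, which gives our sign, and gives a boundary term unless $\bxi\cdot\bn=0$.

(b) There the regularity $\phi\in C^0([0,T];V)$ is listed. What is derived in \cite[Section~5]{CFGP} is $\phi\in\cX\cap L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega))$, as in \cite{EG} and as here. Functions in this class are weakly continuous with values in $V$, but they need not be strongly continuous. For example, take $\sum_j\lambda_j^{-1/2}\zeta_j(t)w_j$ over a sufficiently sparse infinite set of indices, where the $\zeta_j$ are tent functions of height $1$ on disjoint intervals of length $\lambda_j^{-3/2}$. We therefore read the continuity in the weak sense, and make no claim about strong continuity in $V$.
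\end{remark}

\section{Approximating solutions}\label{sec:approx}

In this section and the next we assume \ref{A:domain}--\ref{A:data}. We first eliminate $\mu$. For $\phi,\sigma\in H$ and $v\in V$ put $Y=1+\norm{\phi}+\norm{\sigma}$ and
\begin{equation}\label{eq:F}
\cF(v;\phi,\sigma)=\frac{\gamma}{2\delta}\norm{\phi-v}^2+\frac\gamma2\norm{\nabla v}^2
+\int_\Omega\Psi_-(v)\de x-\chi(\sigma,v).
\end{equation}

\begin{lemma}\label{lem:elliptic}
For $\phi,\sigma\in H$ there is exactly one $u=U(\phi,\sigma)\in V$ such that, with $\mu=\frac\gamma\delta(\phi-u)$,
\begin{equation}\label{eq:E}
(\mu,v)=\gamma(\nabla u,\nabla v)+(\Psi_-'(u)-\chi\sigma,v)\qquad\text{for all }v\in V.
\end{equation}
It minimises $\cF(\cdot\,;\phi,\sigma)$ over $V$, it belongs to $W$, and
\begin{gather}
\norm{u}\le CY,\qquad\norm{u}_W\le C(Y+\norm{\mu}),\label{eq:ubound}\\
\norm{U(\phi_1,\sigma_1)-U(\phi_2,\sigma_2)}_V
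\le C_\delta\big(\norm{\phi_1-\phi_2}_{V^*}+\norm{\sigma_1-\sigma_2}_{V^*}\big).\label{eq:ulip}
\end{gather}
If $\phi,\sigma\in\cX$, then $U(\phi,\sigma)\in H^1(0,T;V)\cap L^\infty(0,T;W)$.
\end{lemma}

\begin{proof}
By \ref{A:delta}, $\delta L/\gamma\le\sqrt\delta<3/4$. Hence $m(s)=s+\dg\Psi_-'(s)$ satisfies $1/4\le m'\le7/4$. Multiplied by $\delta/\gamma$, equation \eqref{eq:E} becomes
\[
\delta(\nabla u,\nabla v)+(m(u),v)=\Big(\phi+\dg\chi\sigma,\,v\Big).
\]
The left-hand side defines a Lipschitz, strongly monotone map $V\to V^*$, so \ref{F:monotone} gives existence, uniqueness and \eqref{eq:ulip}. The functional $\cF(\cdot\,;\phi,\sigma)$ is convex because $m'>0$, and \eqref{eq:E} is its Euler--Lagrange equation. Thus $u$ is its minimiser.

Taking $v=u$ and using $m(s)s\ge s^2/4+m(0)s$, we get $\norm{u}\le CY$. The bound in $W$ then follows from \eqref{eq:E} and \ref{F:elliptic}. Finally, let $\phi,\sigma\in\cX$. Then $Y$ is bounded in time, so \eqref{eq:ubound} gives $u\in L^\infty(0,T;W)$. Applying \eqref{eq:ulip} to difference quotients in time gives $u\in H^1(0,T;V)$.
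\end{proof}

When $\phi\in V$, equation \eqref{eq:E} is the same as \eqref{eq:wmu}. From now on, a pair $\phi,\sigma\in V$ determines $u,\mu\in V$ by Lemma~\ref{lem:elliptic}, and then $\bJ$ and $R$ by \eqref{eq:uJR}.

For $\eps\in(0,1]$ define $\eta_\eps\in C^2(\R)$ by
\[
\eta_\eps''=\frac1{b+\eps},\qquad\eta_\eps(1/2)=\eta_\eps'(1/2)=0.
\]
We have $\eta_\eps''\le\eta''$ in $(0,1)$, $\eta_\eps''=1/\eps$ outside $(0,1)$, and $\eta_\eps''\ge1/(\norm{b}_\infty+1)$ everywhere. Therefore
\begin{equation}\label{eq:eta}
\eta_\eps\le\eta\ \text{ on }[0,1],\qquad
\eta_\eps(s)\ge\frac{\dist(s,[0,1])^2}{2\eps},\qquad
\eta_\eps(s)\ge c\Big(s-\frac12\Big)^2.
\end{equation}
Set
\begin{align*}
\cS_\eps(\phi,\sigma)&=1+\int_\Omega\eta_\eps(\phi)\de x+\frac12\norm{\sigma}^2,\\
\cD(\phi,\sigma)&=\delta\norm{\nabla\mu}^2+\norm{\mu}^2+\norm{\sigma}_V^2
+\norm{u}_W^2+\norm{\phi}_V^2+\norm{R}^2.
\end{align*}
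By \eqref{eq:eta}, $Y^2\le C\cS_\eps(\phi,\sigma)$. Both theorems rest on the next inequality.

\begin{lemma}\label{lem:coercive}
For all $\phi,\sigma\in V$ and $\eps\in(0,1]$,
\begin{equation}\label{eq:coercive}
(\nabla\mu,\nabla\phi)+(\nabla(\sigma-\chi u),\nabla\sigma)-(R,\eta_\eps'(\phi)-\sigma)
\ge c\,\cD(\phi,\sigma)-C\cS_\eps(\phi,\sigma).
\end{equation}
\end{lemma}

\begin{proof}
We start with the reaction term. If $s\in(0,1)$ and $r$ lies between $1/2$ and $s$, then $b(s)\le Cb(r)$. Indeed, either $r\in[\eps_0,1-\eps_0]$, where $b$ has a positive minimum, or $b(s)\le b(r)$ by monotonicity. Hence
\[
P(s)\abs{\eta_\eps'(s)}\le c_P\abs*{\int_{1/2}^s\frac{b(s)}{b(r)}\de r}\le C.
\]
As $P=0$ outside $(0,1)$, we have $P\abs{\eta_\eps'}\le C$ on all of $\R$. By the convexity of $\Psi_+$, the function $q-\Psi_+'(1/2)P$ is non-positive for $s\le1/2$ and non-negative for $s\ge1/2$. The same is true of $\eta_\eps'$, so
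\[
-q\,\eta_\eps'\le-\Psi_+'(1/2)\,P\,\eta_\eps'\le C\qquad\text{on }\R.
\]
It follows that both $\abs{R}$ and $R\,\eta_\eps'(\phi)$ are at most $C(1+\abs{\sigma}+\abs{u}+\abs{\mu})$. With \eqref{eq:ubound} and $Y\ge1$, this gives
\begin{equation}\label{eq:Rbound}
\norm{R}\le C(Y+\norm{\mu}),\qquad(R,\eta_\eps'(\phi)-\sigma)\le CY(Y+\norm{\mu}).
\end{equation}

For the first term of \eqref{eq:coercive} we take $v=\mu$ in \eqref{eq:wmu}, and in the second we integrate by parts:
\begin{align*}
\gamma(\nabla\mu,\nabla\phi)&=\delta\norm{\nabla\mu}^2+\norm{\mu}^2-(\Psi_-'(u)-\chi\sigma,\mu),\\
(\nabla(\sigma-\chi u),\nabla\sigma)&=\norm{\nabla\sigma}^2+\chi(\Delta u,\sigma).
\end{align*}
By \eqref{eq:ubound}, the last term of each line is at most $CY(Y+\norm{\mu})$ in absolute value. By Young's inequality, the left-hand side of \eqref{eq:coercive} is therefore at least
\[
\dg\norm{\nabla\mu}^2+\frac1{2\gamma}\norm{\mu}^2+\norm{\nabla\sigma}^2-CY^2.
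\]
On the other hand, \eqref{eq:ubound}, \eqref{eq:Rbound} and $\phi=u+\dg\mu$ give
\[
\cD(\phi,\sigma)\le C\big(\delta\norm{\nabla\mu}^2+\norm{\mu}^2+\norm{\nabla\sigma}^2+Y^2\big).
\]
Since $Y^2\le C\cS_\eps(\phi,\sigma)$, the lemma follows.
\end{proof}

We now take $\eps=1/n$ and look for approximations with $\eta_{1/n}'(\phi_n)\in W_n$. The inverse $\theta_n$ of $\eta_{1/n}'$ is a $C^1$ function on $\R$, and
\begin{equation}\label{eq:theta}
\frac1n\le\theta_n'=b(\theta_n)+\frac1n\le\norm{b}_\infty+1.
\end{equation}

\begin{proposition}\label{prop:galerkin}
For each $n\ge1$ there are $z_n,\sigma_n\in C^1([0,T];W_n)$ such that $\phi_n=\theta_n(z_n)$ and $\sigma_n$ satisfy, for all $v\in W_n$,
\begin{align}
(\partial_t\phi_n,v)+\Big(\bJ_n+\frac1n\nabla\mu_n,\nabla v\Big)&=(R_n,v),
&\Pi_n\phi_n(0)&=\Pi_n\phi_0,\label{eq:gphi}\\
(\partial_t\sigma_n,v)+(\nabla(\sigma_n-\chi u_n),\nabla v)&=-(R_n,v),
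&\sigma_n(0)&=\Pi_n\sigma_0.\label{eq:gsigma}
\end{align}
Here $u_n=U(\phi_n,\sigma_n)$ and $\mu_n=\frac\gamma\delta(\phi_n-u_n)$ are not discretised. Moreover,
\begin{equation}\label{eq:gbound}
\sup_{[0,T]}\cS_{1/n}(\phi_n,\sigma_n)+\int_0^T\cD(\phi_n,\sigma_n)\de t\le C.
\end{equation}
\end{proposition}

\begin{proof}
\textsc{Local existence.}
The map $z\mapsto\Pi_n\theta_n(z)$ is of class $C^1$ on $W_n$, with Jacobian matrix $(\theta_n'(z)w_i,w_j)$. By \eqref{eq:theta} this matrix is bounded and uniformly positive definite. By \ref{F:monotone} and the inverse function theorem, the map is a $C^1$ diffeomorphism of $W_n$. We may thus regard \eqref{eq:gphi}--\eqref{eq:gsigma} as a Cauchy problem in normal form for $(\Pi_n\phi_n,\sigma_n)\in W_n^2$.

Its right-hand side is continuous. Indeed, convergence in $W_n$ implies convergence a.e., so $z\mapsto\theta_n(z)$ is continuous from $W_n$ to $V$ by \ref{F:product}. Then, by \eqref{eq:ulip} and \ref{F:product}, $u,\mu\in V$ and $\bJ,R\in L^2(\Omega)$ depend continuously on $(z,\sigma)$. Peano's theorem gives a solution on a maximal interval.

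\step{Entropy estimate}
Since $\nabla\phi_n=(b(\phi_n)+1/n)\nabla z_n$ and $a\ge0$,
\[
\Big(\bJ_n+\frac1n\nabla\mu_n\Big)\cdot\nabla z_n
=\nabla\mu_n\cdot\nabla\phi_n+\frac{a(\phi_n)}{b(\phi_n)+1/n}\abs{\nabla\phi_n}^2
\ge\nabla\mu_n\cdot\nabla\phi_n.
\]
Take $v=z_n=\eta_{1/n}'(\phi_n)$ in \eqref{eq:gphi} and $v=\sigma_n$ in \eqref{eq:gsigma}, and add. Lemma~\ref{lem:coercive} yields
\[
\ddt\cS_{1/n}(\phi_n,\sigma_n)+c\,\cD(\phi_n,\sigma_n)\le C\cS_{1/n}(\phi_n,\sigma_n).
\]
At $t=0$, the difference $\phi_n(0)-\phi_0$ is orthogonal to $z_n(0)\in W_n$. By convexity and \eqref{eq:eta},
\[
\int_\Omega\eta_{1/n}(\phi_n(0))\de x
\le\int_\Omega\eta_{1/n}(\phi_0)\de x+(z_n(0),\phi_n(0)-\phi_0)
\le\int_\Omega\eta(\phi_0)\de x.
\]
Gronwall's lemma now gives \eqref{eq:gbound} on the part of $[0,T]$ where the solution exists. In particular $(\Pi_n\phi_n,\sigma_n)$ stays bounded, so the solution exists on all of $[0,T]$.
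\end{proof}

\section{Proof of Theorem \ref{thm:existence}}\label{sec:existence}

We keep $\delta$ fixed and let $n\to\infty$ in Proposition~\ref{prop:galerkin}.

\step{Compactness}
By \eqref{eq:gbound}, the sequences $\phi_n,\sigma_n,u_n,\mu_n$ are bounded in $L^2(0,T;V)$, and $\bJ_n,R_n$ are bounded in $L^2(Q_T)$. Testing \eqref{eq:gphi}--\eqref{eq:gsigma} with $\Pi_nv$, $v\in V$, and using \eqref{eq:proj}, we see that $\Pi_n\phi_n$ and $\sigma_n$ are bounded in $\cX$. By \ref{F:compact}, along a subsequence,
\[
\Pi_n\phi_n\to\phi,\qquad\sigma_n\to\sigma
\qquad\text{weakly in $\cX$ and strongly in $L^2(Q_T)$.}
\]
Evaluation at $t=0$ is a bounded linear map $\cX\to H$, so $\phi(0)=\phi_0$ and $\sigma(0)=\sigma_0$. By \eqref{eq:proj},
\[
\norm{\phi_n-\Pi_n\phi_n}_{L^2(Q_T)}\le C\lambda_n^{-1/2}\to0.
\]
Hence $\phi_n\to\phi$ strongly in $L^2(Q_T)$, weakly in $L^2(0,T;V)$ and, along a further subsequence, a.e.\ in $Q_T$. From \eqref{eq:eta} and \eqref{eq:gbound} we get $\int_{Q_T}\dist(\phi_n,[0,1])^2\le C/n$. Therefore $0\le\phi\le1$ a.e.

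\step{Passage to the limit}
Put $u=U(\phi,\sigma)$ and $\mu=\frac\gamma\delta(\phi-u)$. By Lemma~\ref{lem:elliptic}, they have the required regularity and satisfy \eqref{eq:wmu}. By \eqref{eq:ulip}, $u_n\to u$ in $L^2(0,T;V)$, and so $\mu_n\rightharpoonup\mu$ in the same space. As $b,a,P,q$ are bounded and continuous, \ref{F:product} gives
\[
\bJ_n+\frac1n\nabla\mu_n\rightharpoonup\bJ,\qquad R_n\rightharpoonup R
\qquad\text{weakly in }L^2(Q_T).
\]
For a fixed $v\in\bigcup_kW_k$, each term of the equations in \eqref{eq:gphi}--\eqref{eq:gsigma} thus converges weakly in $L^2(0,T)$. This proves \eqref{eq:wphi} and \eqref{eq:wsigma} for such $v$, and by density for all $v\in V$.\qed

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

Let $(\phi,\mu,\sigma)$ be any weak solution of \eqref{eq:relaxed}. We omit the index $\delta$ while proving the estimates. By \eqref{eq:wmu} and the uniqueness in Lemma~\ref{lem:elliptic}, $u(t)=U(\phi(t),\sigma(t))$ for a.e.\ $t$, and we use this formula to define $u(t)$ for every $t\in[0,T]$. The same lemma gives $u\in H^1(0,T;V)$.

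\step{Entropy estimate}
For $\eps\in(0,1]$ consider the non-negative functions of time
\[
A_\eps=\int_\Omega\frac{a(\phi)}{b(\phi)+\eps}\abs{\nabla\phi}^2\de x,\qquad
\rho_\eps=\int_\Omega\Big(\frac{\eps}{b(\phi)+\eps}\abs{\nabla\mu}\abs{\nabla\phi}
+\eps\abs{\nabla\mu}^2\Big)\de x.
\]
The gradient of a Sobolev function vanishes a.e.\ on each of its level sets \cite[Lemma~7.7]{GT}. Thus $\nabla\phi=0$ a.e.\ on $\{b(\phi)=0\}=\{\phi=0\}\cup\{\phi=1\}$, and dominated convergence shows that $\int_0^T\rho_\eps\de t\to0$ as $\eps\to0$. We fix $\eps$ so that
\begin{equation}\label{eq:rho}
\int_0^T\rho_\eps\de t\le1.
\end{equation}
This choice depends on the solution, but none of the constants below does.

By the definition of $\bJ$,
\[
(\bJ,\nabla\eta_\eps'(\phi))
=\int_\Omega\frac{b(\phi)}{b(\phi)+\eps}\nabla\mu\cdot\nabla\phi\de x+A_\eps
\ge(\nabla\mu,\nabla\phi)+A_\eps-\rho_\eps.
\]
Take $v=\eta_\eps'(\phi)$ in \eqref{eq:wphi} and $v=\sigma$ in \eqref{eq:wsigma}, and add. The chain rule (Lemma~\ref{lem:chain}) and Lemma~\ref{lem:coercive} give
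\[
\ddt\cS_\eps(\phi,\sigma)+c\,\cD(\phi,\sigma)+A_\eps\le C\cS_\eps(\phi,\sigma)+\rho_\eps.
\]
By \eqref{eq:eta} and \ref{A:data}, $\cS_\eps(\phi_0,\sigma_0)\le C$. Gronwall's lemma and \eqref{eq:rho} then yield
\begin{equation}\label{eq:entropy}
\sup_{[0,T]}\cS_\eps(\phi,\sigma)+\int_0^T\big(\cD(\phi,\sigma)+A_\eps\big)\de t\le C.
\end{equation}
In view of \eqref{eq:ubound} and \eqref{eq:wsigma}, it follows that
\begin{equation}\label{eq:sigma}
\sup_{[0,T]}\big(\norm{u}+\norm{\sigma}\big)+\norm{\sigma}_{\cX}\le C.
\end{equation}

\step{Energy estimate}
Let $F(t)=\cF(u(t);\phi(t),\sigma(t))$. Since $\phi,\sigma\in\cX$ and $u\in H^1(0,T;V)$, Lemma~\ref{lem:chain} shows that $F$ is absolutely continuous and that \eqref{eq:F} can be differentiated term by term. The terms containing $\partial_tu$ cancel, by \eqref{eq:E} with $v=\partial_tu$. What is left is
\[
F'=\dual{\partial_t\phi,\mu}-\chi\dual{\partial_t\sigma,u}.
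\]
Taking $v=\mu$ in \eqref{eq:wphi}, we obtain
\begin{equation}\label{eq:energy}
F'+\int_\Omega b(\phi)\abs{\nabla\mu}^2\de x
=-(a(\phi)\nabla\phi,\nabla\mu)+(R,\mu)-\chi\dual{\partial_t\sigma,u}.
\end{equation}
The last two terms are bounded in $L^1(0,T)$ by \eqref{eq:entropy} and \eqref{eq:sigma}. For the remaining one, Young's inequality with weight $b(\phi)+\eps$ gives
\[
\abs{(a(\phi)\nabla\phi,\nabla\mu)}
\le\frac12\int_\Omega b(\phi)\abs{\nabla\mu}^2\de x+\frac12\rho_\eps+\frac12\norm{a}_\infty A_\eps,
\]
and $\rho_\eps$, $A_\eps$ are bounded in $L^1(0,T)$ by \eqref{eq:rho} and \eqref{eq:entropy}. Since $u(0)$ is a minimiser and $\phi_0\in V$,
\[
F(0)\le\cF(\phi_0;\phi_0,\sigma_0)
=\frac\gamma2\norm{\nabla\phi_0}^2+\int_\Omega\Psi_-(\phi_0)\de x-\chi(\sigma_0,\phi_0)\le C.
\]
Also $F\ge\frac\gamma2\norm{\nabla u}^2-C$, by \eqref{eq:sigma} and $\abs{\Psi_-(s)}\le C(1+s^2)$. Integrating \eqref{eq:energy} in time, we find
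\[
\sup_{[0,T]}\norm{\nabla u}^2+\int_{Q_T}b(\phi)\abs{\nabla\mu}^2\de x\de t\le C.
\]
Together with \eqref{eq:entropy}, this bounds $\bJ=b(\phi)\nabla\mu+a(\phi)\nabla\phi$ in $L^2(Q_T)$. Equation \eqref{eq:wphi} then bounds $\partial_t\phi$ in $L^2(0,T;V^*)$. Thus
\begin{equation}\label{eq:flux}
\norm{u}_{L^\infty(0,T;V)}+\norm{\bJ}_{L^2(Q_T)}+\norm{\phi}_{\cX}\le C.
\end{equation}

\step{Passage to the limit}
We restore the index $\delta$. By \eqref{eq:entropy}, \eqref{eq:sigma}, \eqref{eq:flux} and \ref{F:compact}, along a subsequence,
\[
\phi_\delta\rightharpoonup\phi,\quad\sigma_\delta\rightharpoonup\sigma\quad\text{in }\cX,\qquad
\mu_\delta\rightharpoonup\mu,\quad\bJ_\delta\rightharpoonup\bJ\quad\text{in }L^2(Q_T),
\]
and $\phi_\delta\to\phi$ strongly in $L^2(Q_T)$ and a.e. The initial conditions and the bounds $0\le\phi\le1$ are preserved. By \eqref{eq:entropy},
\begin{equation}\label{eq:gap}
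\norm{\phi_\delta-u_\delta}_{L^2(0,T;V)}=\dg\norm{\mu_\delta}_{L^2(0,T;V)}\le C\sqrt\delta.
\end{equation}
Hence $u_\delta\to\phi$ strongly in $L^2(Q_T)$. By \eqref{eq:entropy} and \eqref{eq:flux}, this convergence also holds weakly in $L^2(0,T;W)$ and weakly star in $L^\infty(0,T;V)$. Now apply the inequality $\norm{\nabla v}^2\le\norm{v}\norm{\Delta v}$, valid for $v\in W$, to $v=u_\delta-\phi$. It shows that $u_\delta\to\phi$ strongly in $L^2(0,T;V)$, and by \eqref{eq:gap} the same holds for $\phi_\delta$.

By \eqref{eq:E}, $\mu_\delta=-\gamma\Delta u_\delta+\Psi_-'(u_\delta)-\chi\sigma_\delta$. Since $\Psi_-'$ is Lipschitz continuous, the limit is
\begin{equation}\label{eq:mulimit}
\mu=-\gamma\Delta\phi+\Psi_-'(\phi)-\chi\sigma.
\end{equation}
By \ref{F:product} and \eqref{eq:mulimit},
\[
R_\delta\rightharpoonup P(\phi)\big(\sigma+\chi(1-\phi)-\mu\big)-q(\phi)=R_0
\qquad\text{weakly in }L^2(Q_T).
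\]
So \eqref{eq:wphi} and \eqref{eq:wsigma} become \eqref{eq:lphi} and \eqref{eq:lsigma} in the limit.

It remains to identify $\bJ$. Let $\bxi$ be as in Definition~\ref{def:limit}. By \ref{A:extra}, for a.e.\ $t$ the field $b(\phi_\delta)\bxi$ belongs to $H^1(\Omega;\R^d)$ and has zero normal trace. Therefore
\[
(\bJ_\delta,\bxi)=-\big(\mu_\delta,\Div(b(\phi_\delta)\bxi)\big)+(a(\phi_\delta)\nabla\phi_\delta,\bxi).
\]
Since $\nabla\phi_\delta$ converges strongly and $\bxi$ is bounded, \ref{F:product} gives
\[
\Div(b(\phi_\delta)\bxi)=b'(\phi_\delta)\nabla\phi_\delta\cdot\bxi+b(\phi_\delta)\Div\bxi
\to\Div(b(\phi)\bxi)\qquad\text{strongly in }L^2(Q_T).
\]
We can thus pass to the limit weakly in $L^1(0,T)$ and obtain
\[
(\bJ,\bxi)=-\big(\mu,\Div(b(\phi)\bxi)\big)+(a(\phi)\nabla\phi,\bxi)\qquad\text{a.e.\ in }(0,T).
\]
Insert \eqref{eq:mulimit} and integrate by parts in the term containing $\Psi_-'(\phi)-\chi\sigma\in V$. The result is \eqref{eq:lJ}.\qed

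\appendix
\section{A technical lemma}

The following chain rule, used in Section~\ref{sec:limit}, is standard. We include its proof for completeness.

\begin{lemma}\label{lem:chain}
Let $y,z\in\cX$ and let $G\in C^2(\R)$ have bounded second derivative. Then $\int_\Omega G(y)\de x$ and $(y,z)$ are absolutely continuous on $[0,T]$, and a.e.\ in $(0,T)$
\[
\ddt\int_\Omega G(y)\de x=\dual{\partial_ty,G'(y)},\qquad
\ddt(y,z)=\dual{\partial_ty,z}+\dual{\partial_tz,y}.
\]
\end{lemma}

\begin{proof}
The functional $v\mapsto\int_\Omega G(v)\de x$ is of class $C^1$ on $H$, with gradient $G'(v)$. So the first formula, integrated over any subinterval of $[0,T]$, holds for $y_n=\Pi_ny\in H^1(0,T;W_n)$. We have $y_n\to y$ in $\cX$, hence in $C^0([0,T];H)$ and, along a subsequence, a.e.\ in $Q_T$. By \ref{F:product}, $G'(y_n)\to G'(y)$ in $L^2(0,T;V)$, and the integrated formula passes to the limit. The second formula follows from the case $G(s)=s^2$ by polarisation.
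\end{proof}

\end{document}
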